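\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{sit}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GA}{\mathbb{G}_{\mathrm a}}
\newcommand{\GM}{\mathbb{G}_{\mathrm m}}
\newcommand{\spec}{\operatorname{Spec}}

\title[Hypersurfaces with the complement of a hyperplane]{Additive group actions and hypersurfaces with the complement of a hyperplane in arbitrary characteristic}
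\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct irreducible singular hypersurfaces $H\subseteq\AF^4$ whose complement is isomorphic to $\GM\times\AF^3$. Thus the complement problem has a negative answer even for a hyperplane, over every field. In characteristic zero, four is the least dimension where this can happen.

Our main result is that, over an algebraically closed field, the singularities of such hypersurfaces in codimension one are arbitrary: every reduced plane curve singularity occurs. The proofs use a family of $\GA$-actions on $\AF^4$ attached to polynomial plane curves.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We work over a field $\KK$ of any characteristic. For a ring $R$ we write $R^{[n]}$ for a polynomial ring in $n$ variables over $R$. Hypersurfaces are closed and reduced. The symbols $\GA$ and $\GM$ denote the additive and the multiplicative group.

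Kraft's complement problem \cite{Kr} asks whether two irreducible hypersurfaces of $\AF^n$ with isomorphic complements are isomorphic. Counterexamples were found by Poloni for $n\geq3$ \cite{Po} and by Blanc, Furter and Hemmig for $n=2$ \cite{BFH}. This paper concerns the basic case in which one of the two hypersurfaces is a hyperplane. We show that in $\AF^4$ the other one can be singular. Our main result is that it can have any prescribed plane curve singularity along a surface.

The complement of an irreducible hypersurface $H=\{F=0\}\subseteq\AF^n$ is isomorphic to $\GM\times\AF^{n-1}$ exactly when $F:\AF^n\to\AF^1$ is a trivial $\AF^{n-1}$-bundle over $\GM$. So the question is how an affine space can degenerate when the total space is also an affine space. For $n=3$, Kaliman proved that no degeneration occurs: a complex polynomial whose general fibers are planes is a variable \cite{Ka}. See \cite{DK} for arbitrary fields of characteristic zero.

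The closest earlier work consists of two recent counterexamples to the Abhyankar--Sathaye conjecture in $\AF^4_\CC$. In \cite{OA2} there is a polynomial which is not a variable although all its fibers are isomorphic to $\AF^3$; see \cite{ADWW} for related fibrations. In \cite{OA1} there is a polynomial which is not a variable although its zero fiber is $\AF^3$. To the best of our recollection, the latter is the polynomial of Example~\ref{ex:cusp}, up to notation and an additive constant, and it is distinguished from a variable there by a critical point. The formulas defining this cuspidal polynomial, and the presence of a singular fiber beside fibers isomorphic to $\AF^3$, should therefore be credited to \cite{OA1}. Here we identify the complement of the singular fiber, and we replace the cusp by an arbitrary singularity, in any characteristic.

Let us describe the method. To a polynomial curve $\Gamma=\{P=0\}\subseteq\AF^2$ we attach a $\GA$-action on $\AF^4$ and an invariant morphism to the threefold $Y=\{au=P(z,t)\}$. This morphism is a torsor away from finitely many lines, one for each singular point of $\Gamma$ (Proposition~\ref{prop:torsor}). Any image $F$ of the function $a$ under an automorphism of $Y$ satisfies $Y\setminus\{F=0\}\simeq\GM\times\AF^2$ and $\{F=0\}\simeq\Gamma\times\AF^1$. If $F$ still vanishes on the exceptional lines, then the torsor is trivial over $F\neq0$. If moreover some singular line of $\{F=0\}$ is not exceptional, then its singularity survives in $\AF^4$. This is Theorem~\ref{th:criterion}.

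The ingredients are classical. The triviality of $\GA$-torsors over affine varieties is used as in Danielewski's construction \cite{Da}. Quotient maps of affine spaces missing a subvariety of codimension two appear in \cite{Wi}. The automorphisms of $Y$ that we need are those of \cite{KZ}. For a monomial curve, $Y$ is a $\TT$-variety of complexity one and they come from normalized $\GA$-actions of horizontal type, which Langlois and Liendo classified over perfect fields \cite{LL}.

Curves with one singular point give counterexamples to the complement problem for a hyperplane over every field and for all $n\geq4$ (Theorem~\ref{th:complement}). They also give families of non-isomorphic hypersurfaces with arbitrarily many parameters (Corollary~\ref{cor:moduli}). To obtain all singularities we need curves with two singular points: one carries the given singularity and the other absorbs all the remaining ones. This leads to Theorem~\ref{th:main}. Our examples are all non-normal. We do not decide whether a smooth counterexample exists in $\AF^4$, and our results do not settle the cancellation problem for $\AF^3$ in characteristic zero.

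The paper has four sections. Section~\ref{sec1} collects background on slices and on complements. Section~\ref{sec2} contains the general construction. Sections~\ref{sec3} and~\ref{sec4} treat curves with one and with two singular points, respectively.

\section{Generalities on $\GA$-actions and complements}\label{sec1}

In this section we record two elementary lemmas in a form valid in all characteristics.

\begin{sit}
Let $B$ be a finitely generated $\KK$-domain. A $\GA$-action on $\spec B$ is given by its comorphism $\epsilon:B\to B[x]$. An element $f$ is \emph{invariant} if $\epsilon(f)=f$, and the action then extends to $B_f$. An element $v$ is a \emph{slice} if $\epsilon(v)=v+x$.

Let $A$ be a ring of invariants and let $v$ be a slice. If $g$ is a polynomial over $A$ and $g(v)$ is invariant, then $g(v+x)=g(v)$, so $g$ is constant. Hence $v$ is transcendental over $A$, and the invariants of $A[v]$ are the elements of $A$.
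\end{sit}

\begin{lemma}\label{lem:glue}
Let $A\subseteq B$ be a subalgebra consisting of invariants. Let $h_1,\dots,h_r\in A$ be nonzero elements such that $B_{h_i}=A_{h_i}[v_i]$ for some slice $v_i\in B_{h_i}$. If $F\neq0$ lies in the radical of $(h_1,\dots,h_r)\subseteq A$, then
\[
B_F=A_F[V]=A_F^{[1]}\quad\text{for some }V\in B.
\]
\end{lemma}

\begin{proof}
Choose $N$ such that $h_i^Nv_i\in B$ for all $i$, and write $F^m=\sum a_ih_i^N$ with $a_i\in A$. Put $V=\sum a_ih_i^Nv_i$. Then $V/F^m$ is a slice. The element $V/F^m-v_i$ of $A_{Fh_i}[v_i]$ is invariant, so it lies in $A_{Fh_i}$. Thus the inclusion $A_F[V]\subseteq B_F$ becomes an equality after inverting any $h_i$. Since the $h_i$ generate the unit ideal of $A_F$, it is an equality.
\end{proof}

\begin{definition}
Let $B=\KK^{[n]}$. A non-constant $F\in B$ is a \emph{punctured variable} if
\[
B_F=\KK[F,F^{-1}]^{[n-1]}.
\]
\end{definition}

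For a punctured variable, the generic fiber and all fibers $F=\lambda$ with $\lambda\neq0$ are affine spaces.

\begin{lemma}\label{lem:units}
A polynomial $F\in\KK^{[n]}$ is a punctured variable if and only if it is irreducible and $\AF^n\setminus\{F=0\}\simeq\GM\times\AF^{n-1}$. In this case $F$ is geometrically irreducible.
\end{lemma}

\begin{proof}
If $F$ is a punctured variable, then $B_F^*=\KK^*F^{\ZZ}$. A prime factor of $F$ is a unit of $B_F$, so it is a constant times a positive power of $F$. Hence $F$ is irreducible. The same argument applies after any extension of $\KK$.

Conversely, assume that $F$ is irreducible and $B_F=\KK[y,y^{-1}]^{[n-1]}$. Both $y$ and $F$ generate $B_F^*/\KK^*\simeq\ZZ$, so $\KK[y,y^{-1}]=\KK[F,F^{-1}]$.
\end{proof}

\section{$\GA$-actions attached to plane curves}\label{sec2}

In this section we build punctured variables in four variables from plane curves.

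\begin{notation}\label{not:curve}
Let $\gamma=(\varphi,\psi):\AF^1\to\AF^2$ be a non-constant morphism. It is finite, and its image is an integral curve $\Gamma=\{P=0\}$ with $P$ irreducible. Let $\Sigma\subseteq\Gamma$ be a finite set of rational points such that $\gamma$ is an isomorphism over $\Gamma\setminus\Sigma$. We call $(\gamma,\Sigma)$ a \emph{marked curve}.

In the polynomial ring $B=\KK[a,b,c,d]$ we put
\[
z=\varphi(b)+ac,\qquad t=\psi(b)+ad,\qquad u=P(z,t)/a .
\]
We have $u\in B$ because $P(\varphi,\psi)=0$. Since $B_a=\KK[a,a^{-1},z,t,b]$, the elements $a,z,t$ are algebraically independent. Hence $A=\KK[a,z,t,u]\subseteq B$ is the coordinate ring of the integral hypersurface
\[
Y=\{au=P(z,t)\}.
\]
We let $\pi:\AF^4=\spec B\to Y$ be the induced morphism and we put
\[
L=\{a=0,\ (z,t)\in\Sigma\}\subseteq Y.
\]
This is a disjoint union of lines, each with coordinate $u$.
\end{notation}

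Consider the $\GA$-action on $B_a$ that fixes $a,z,t$ and sends $b$ to $b+ax$. It satisfies
\[
\epsilon(c)=c-\frac{\varphi(b+ax)-\varphi(b)}{a},\qquad
\epsilon(d)=d-\frac{\psi(b+ax)-\psi(b)}{a}.
\]
These elements lie in $B[x]$. We thus obtain a $\GA$-action on $\AF^4$ for which $\pi$ is invariant.

\begin{proposition}\label{prop:torsor}
Let $h=a$, or let $h\in\KK[z,t]$ be a nonzero polynomial vanishing on $\Sigma$. Then $B_h=A_h[v]$ for some slice $v$. In particular, $\pi$ is a Zariski locally trivial $\GA$-torsor over $Y\setminus L$.
\end{proposition}

\begin{proof}
For $h=a$ we take $v=b/a$. In the other case, $\gamma$ induces an isomorphism
\[
\KK[z,t]_h/(P)\simeq\KK[b]_{h\circ\gamma}.
\]
Let $\tau\in\KK[z,t]_h$ be a lift of $b$. In $B_h$ we have $(z,t)\equiv\gamma(b)$ modulo $a$, and so $\tau\equiv b$ modulo $a$. Hence $v=(b-\tau)/a$ belongs to $B_h$. It is a slice because $\tau$ is invariant.

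Clearly $b=\tau+av\in A_h[v]$. Next,
\[
c=\frac{z-\varphi(\tau)}{a}-\frac{\varphi(\tau+av)-\varphi(\tau)}{a}.
\]
The second fraction lies in $A_h[v]$. By the choice of $\tau$, the element $z-\varphi(\tau)$ is a multiple of $P=au$ in $\KK[z,t]_h$, so the first fraction lies in $A_h$. The same argument applies to $d$. Thus $B_h=A_h[v]$. The open sets $\{h\neq0\}$ cover $Y\setminus L$, which gives the last assertion.
\end{proof}

The surface $\{a=0\}\subseteq Y$ is $\Gamma\times\AF^1$, and its singular locus is contained in $L$. The following notion allows us to find another such surface which contains $L$ but is singular elsewhere.

\begin{definition}
A \emph{motion} of the marked curve $(\gamma,\Sigma)$ is an automorphism $\theta_u$ of the affine plane over the polynomial ring $\KK[u]$ such that
\begin{enumerate}
\item[$(i)$] $\theta_0$ is the identity, and
\item[$(ii)$] $P(\theta_u(q))=0$ in $\KK[u]$ for every $q\in\Sigma$.
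\end{enumerate}
We say that the motion \emph{moves} $q\in\Sigma$ if $u\mapsto\theta_u(q)$ is non-constant.
\end{definition}

Note that a motion keeps the marked points on $\Gamma$ but need not preserve $\Gamma$.

\begin{theorem}\label{th:criterion}
Let $\theta_u$ be a motion of a marked curve $(\gamma,\Sigma)$. Put $(Z,T)=\theta_u(z,t)$ and
\[
F=P(Z,T)/u .
\]
Then the following statements hold.
\begin{enumerate}
\item[$(i)$] $F$ belongs to $B$ and is a punctured variable. More precisely, $B_F=\KK[F,F^{-1},Z,T,V]$ for some $V\in B$.
\item[$(ii)$] Let $H=\{F=0\}\subseteq\AF^4$. If the motion moves $q\in\Sigma$, then some open subset of $H$ is isomorphic to an open subset of $\Gamma\times\AF^2$ that meets $\{q\}\times\AF^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Regard $a,z,t,u$ for a moment as independent variables. Since $\theta_0$ is the identity, we can write
\begin{equation}\label{eq:R}
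P(Z,T)=P(z,t)+uR(z,t,u)
\end{equation}
for some polynomial $R$. The tuple $(a+R,Z,T,u)$ is again a system of variables, and
\[
(a+R)u-P(Z,T)=au-P(z,t).
\]
Passing to $Y$, we find that $F=a+R\in A$ and
\begin{equation}\label{eq:A}
A=\KK[F,Z,T,u]/\big(Fu-P(Z,T)\big).
\end{equation}
Therefore $A_F=\KK[F,F^{-1},Z,T]=\KK[F,F^{-1}]^{[2]}$.

Let $q\in\Sigma$. Both $P(q)$ and $P(\theta_u(q))$ vanish, so \eqref{eq:R} gives $R(q,u)=0$. Hence $F$ vanishes on $L$. In other words, it lies in the radical of the ideal of $A$ generated by $a$ and by the ideal of $\Sigma$. By Proposition~\ref{prop:torsor} and Lemma~\ref{lem:glue} we have $B_F=A_F[V]$, as required.

$(ii)$ By \eqref{eq:A}, the functions $(Z,T,u)$ identify $Y_0=\{F=0\}\subseteq Y$ with $\Gamma\times\AF^1$. Along the line $\ell=\{q\}\times\AF^1\subseteq Y_0$ we have $(z,t)=\theta_u^{-1}(q)$. Suppose that $\ell\subseteq L$. Then $\theta_u^{-1}(q)$ takes its values in the finite set $\Sigma$. So it is constant, equal to $\theta_0^{-1}(q)=q$, and $q$ is not moved. This contradiction shows that $\ell$ meets $Y_0\setminus L$.

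By Proposition~\ref{prop:torsor}, a point of $\ell\setminus L$ has a neighborhood $U$ in $Y_0$ such that $\pi^{-1}(U)\simeq U\times\AF^1$. This is the desired open subset of $H=\pi^{-1}(Y_0)$.
\end{proof}

\section{Curves with one singular point}\label{sec3}

In this section we apply Theorem~\ref{th:criterion} in the case where translations provide a motion.

\begin{sit}\label{sit:translation}
Assume that $\Sigma$ consists of the origin and that $\gamma(\lambda)=(0,0)$ for some $\lambda\in\KK$. Then
\[
\theta_u(z,t)=(z,t)+\gamma(\lambda+u)
\]
is a motion, and it moves the origin.
\end{sit}

\begin{remark}
Let $\gamma(b)=(b^s,b^r)$ with $r,s\geq2$ coprime. Then $Y=\{au=z^r-t^s\}$ is a $\TT$-variety of complexity one for $\TT=\GM^2$. The substitutions $z\mapsto z+xu^s$ and $t\mapsto t+xu^r$, with $u$ fixed, define two normalized $\GA$-actions of horizontal type on $Y$ in the sense of \cite{LL}. The motion in \ref{sit:translation} corresponds to their product at $x=1$.
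\end{remark}

\begin{example}\label{ex:cusp}
For the cusp $\gamma(b)=(b^3,b^2)$ we obtain (compare \cite{OA1})
\begin{gather*}
z=b^3+ac,\qquad t=b^2+ad,\qquad u=2b^3c-3b^4d+ac^2-3ab^2d^2-a^2d^3,\\
Z=z+u^3,\qquad T=t+u^2,\qquad F=a+2u^2z-3uTt .
\end{gather*}
At the point $(a,b,c,d)=(2,1,-1,-1)$ we have $u=1$ and $Z=T=0$. Since $Fu=Z^2-T^3$, this is a singular point of $H$ in every characteristic.

The trivialization can be made explicit. Put
\[
s_1=bd-c,\qquad s_2=bc-2b^2d-ad^2,\qquad V=b+2u^2s_2-3uTs_1 .
\]
We have $as_1=tb-z$, $as_2=zb-t^2$ and $ts_2-zs_1=u$. These relations give
\[
Fb=aV+2u^2t^2-3uTz,\qquad Fs_1=tV-z-2u^3,\qquad Fs_2=zV-t^2-3u^2T .
\]
The ring $S=\ZZ[F,F^{-1},Z,T,V]$ contains successively $u,z,t,a$, and hence $b,s_1,s_2$. It then contains
\[
ad=t-b^2,\qquad td=-s_2-bs_1,\qquad zd=b\cdot td-s_1\cdot ad .
\]
So it contains $Fd$, then $d$, and finally $c=bd-s_1$. Thus $\ZZ[a,b,c,d]_F=S$. The map $(F,Z,T,V)$ is therefore an isomorphism $\AF^4\setminus H\to\GM\times\AF^3$ defined over $\ZZ$.
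\end{example}

\begin{theorem}\label{th:complement}
\leavevmode
\begin{enumerate}
\item[$(i)$] For every field $\KK$ and every $n\geq4$ there is a geometrically integral non-normal hypersurface in $\AF^n$ whose complement is isomorphic to that of a hyperplane.
\item[$(ii)$] If $\KK$ has characteristic zero and $n\leq3$, then every irreducible hypersurface in $\AF^n$ whose complement is isomorphic to that of a hyperplane is isomorphic to $\AF^{n-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Take $H\times\AF^{n-4}$ with $H$ as in Example~\ref{ex:cusp}, and apply Theorem~\ref{th:criterion} and Lemma~\ref{lem:units}.

$(ii)$ This follows from known results. By Lemma~\ref{lem:units}, the equation $F$ of such a hypersurface $H$ is a punctured variable of $\KK^{[n]}$, hence of $\KK^{[3]}$. By \cite{Ka,DK}, in characteristic zero an element $F\in\KK^{[3]}$ satisfying $\KK(F)\otimes_{\KK[F]}\KK^{[3]}=\KK(F)^{[2]}$ is a variable. So $H\times\AF^{3-n}\simeq\AF^2$. This settles the cases $n=1,3$. For $n=2$ we conclude by the cancellation theorem for the affine line \cite{AEH}.
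\end{proof}

The singular fiber of Example~\ref{ex:cusp} is nevertheless very close to an affine space.

\begin{proposition}
Assume that the characteristic of $\KK$ is not $2$, and let $H$ be as in Example~\ref{ex:cusp}. Then the normalization $\widetilde H\to H$ is bijective and $\widetilde H\simeq\AF^3$. In particular, over $\CC$ all fibers of $F$ are homeomorphic to $\CC^3$.
\end{proposition}

\begin{proof}
The set $\pi^{-1}(L)$ is the plane $\Pi=\{a=b=0\}$. The normalization of $Y_0=\Gamma\times\AF^1$ is bijective. It is the plane with coordinates $\tau=Z/T$ and $u$, and the preimage of $L$ in it is $\{\tau=u\}$. Put $e=\tau-u$ and $w=u/e^3$. By Proposition~\ref{prop:torsor}, the normalization of $H\setminus\Pi$ is bijective and is a $\GA$-torsor over $\spec\KK[e,e^{-1},w]$.

We have $t\in(a,b^2)$ and $z,u\in(a,b^3)$. Therefore $F-a\in(a^2,ab,b^7)$. Consequently $H$ is smooth along $\Pi$, with \'etale coordinates $(b,c,d)$, and $a\in(b^7)$ in its local rings at points of $\Pi$. In these rings we get
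\[
Z\equiv b^3\pmod{b^7},\qquad T\equiv b^2\pmod{b^6},\qquad u\equiv2b^3c\pmod{b^4}.
\]
So $e$ and $w$ are regular along $\Pi$, with $e\equiv b$ modulo $b^3$ and $w\equiv2c$ modulo $b$.

It follows that $(e,w):\widetilde H\to\AF^2$ is a smooth surjective affine morphism all of whose fibers are affine lines. Over a smooth variety, such a morphism is a Zariski locally trivial $\AF^1$-bundle \cite{KM}. Every $\AF^1$-bundle over $\AF^2$ is trivial.
\end{proof}

Ordinary multiple points give continuous families of counterexamples.

\begin{corollary}\label{cor:moduli}
Assume that $\KK$ is algebraically closed and let $n\geq4$. To every finite set $\Lambda\subseteq\KK$ with at least three elements one can attach an irreducible hypersurface $H_\Lambda\subseteq\AF^n$ with complement $\GM\times\AF^{n-1}$, in such a way that $H_\Lambda\simeq H_{\Lambda'}$ only if $\Lambda$ and $\Lambda'$ are projectively equivalent in $\mathbb P^1$.
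\end{corollary}

\begin{proof}
Let $m=|\Lambda|$, $h(b)=\prod_{\lambda\in\Lambda}(b-\lambda)$ and $\gamma(b)=(bh(b),h(b))$. Then
\[
P=t^{m+1}-\prod_{\lambda\in\Lambda}(z-\lambda t),
\]
and $\gamma$ has the inverse $z/t$ away from the origin. Let $H\subseteq\AF^4$ be given by the motion in \ref{sit:translation}, and put $H_\Lambda=H\times\AF^{n-4}$.

We claim that $H$ is smooth along $\pi^{-1}(L)$. In \eqref{eq:R} we have $R\in(z,t)$, and $R(z,t,0)$ is a linear combination of the partial derivatives of $P$. As $m\geq3$, this gives $R\in(z,t,u)^2$. Let $\mathfrak m\subseteq B$ be the ideal of a closed point of $\pi^{-1}(L)$. Then $z,t\in\mathfrak m$, $a\in\mathfrak m\setminus\mathfrak m^2$ and $au=P\in\mathfrak m^3$, so $u\in\mathfrak m$. Hence $F\equiv a$ modulo $\mathfrak m^2$, which proves the claim.

Away from $\pi^{-1}(L)$, the hypersurface $H$ is locally isomorphic to $\Gamma\times\AF^2$, and it has singular points by Theorem~\ref{th:criterion}~$(ii)$. So the tangent cone at every singular closed point of $H_\Lambda$ consists of $m$ hyperplanes of the Zariski tangent space. They lie in one pencil and correspond to the points of $\Lambda$. The corollary follows.
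\end{proof}

\section{Curves with two singular points}\label{sec4}

The aim of this section is to realize an arbitrary singularity. From now on $\KK$ is algebraically closed. We first give a condition under which two marked points can be moved at the same time.

\begin{lemma}\label{lem:two}
Let $(\gamma,\Sigma)$ be a marked curve, where $\Sigma$ consists of two distinct points $q_1=\gamma(\alpha)$ and $q_2=\gamma(\beta)$. Assume that, for $i=1,2$, no two elements of $\gamma^{-1}(q_i)$ differ by $\beta-\alpha$. Then there is a motion that moves $q_1$ and $q_2$.
\end{lemma}

\begin{proof}
Put $w(u)=\gamma(\beta+u)-\gamma(\alpha+u)\in\KK[u]^2$. The map $\gamma$ is injective outside $\gamma^{-1}(\Sigma)$, so our assumption implies that $w(u)$ never vanishes. Hence $w(u)$ is the first column of a matrix $M(u)\in\operatorname{SL}_2(\KK[u])$. Define
\[
\theta_u(p)=\gamma(\alpha+u)+M(u)M(0)^{-1}(p-q_1).
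\]
Then $\theta_0$ is the identity, $\theta_u(q_1)=\gamma(\alpha+u)$ and $\theta_u(q_2)=\gamma(\beta+u)$.
\end{proof}

We fix a nonzero reduced power series $f\in(x,y)^2\subseteq\KK[[x,y]]$ and we put $\mathcal O=\KK[[x,y]]/(f)$. The next lemma places this singularity on a polynomial curve, with no control on the other singular points.

\begin{lemma}\label{lem:germ}
There is a morphism $\gamma_0=(\varphi_0,\psi_0):\AF^1\to\AF^2$, birational onto its image $\Gamma_0$, such that the completed local ring of $\Gamma_0$ at the origin is isomorphic to $\mathcal O$.
\end{lemma}

\begin{proof}
Let $r$ be the number of branches of $f$ and choose distinct $\alpha_1,\dots,\alpha_r\in\KK$. We identify the normalization of $\mathcal O$ with $\prod_i\KK[[b-\alpha_i]]$. Let $\mathfrak n$ be its Jacobson radical and let $\mathfrak m$ be the maximal ideal of $\mathcal O$. Since the conductor has finite colength, we have $\mathfrak n^N\subseteq\mathfrak m$ for some $N\geq1$, and so $\mathfrak n^{2N}\subseteq\mathfrak m^2$.

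Choose a nonzero $\varphi_0\in\KK[b]$ congruent to $x$ modulo $\mathfrak n^{2N}$. It is non-constant. Pick $b_0$ with $\varphi_0(b_0)\neq0$. By the Chinese remainder theorem there is $\psi_0\in\KK[b]$ such that:
\begin{enumerate}
\item[$(a)$] $\psi_0\equiv y$ modulo $\mathfrak n^{2N}$;
\item[$(b)$] $\psi_0=1$ at the zeros of $\varphi_0$ other than the $\alpha_i$;
\item[$(c)$] $\psi_0$ has a simple zero at $b_0$ and equals $1$ at the other points of $\varphi_0^{-1}(\varphi_0(b_0))$.
\end{enumerate}
By $(c)$, the fiber of the finite morphism $\gamma_0$ through $b_0$ is one reduced point. So $\gamma_0$ is birational onto its image. By $(b)$, the preimage of the origin is $\{\alpha_1,\dots,\alpha_r\}$. The completed local ring of $\Gamma_0$ at the origin is therefore the closed subalgebra of $\prod_i\KK[[b-\alpha_i]]$ generated by $\varphi_0$ and $\psi_0$. These two elements lie in $\mathfrak m$ and span $\mathfrak m/\mathfrak m^2$. Hence this subalgebra is $\mathcal O$.
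\end{proof}

We now collapse the unwanted singular points to a single one. This has to be done so that Lemma~\ref{lem:two} applies.

\begin{proposition}\label{prop:curve}
There is a marked curve $(\gamma,\{q_1,q_2\})$ satisfying the assumptions of Lemma~\ref{lem:two} and such that the completed local ring of $\Gamma$ at $q_1$ is isomorphic to $\mathcal O$.
\end{proposition}

\begin{proof}
Let $\gamma_0$ be as in Lemma~\ref{lem:germ}. After a linear change of coordinates, the singular points of $\Gamma_0$ have distinct first coordinates. Let $S\subseteq\KK$ be the set of these coordinates, so that $0\in S$. The polynomial $\varphi_0$ is non-constant because $\Gamma_0$ is not a line.

Let $E$ be the affine space of polynomials $e$ in one variable, of degree at most $|S|+2$, such that $e(0)=-1$ and the graph of $e$ contains all singular points of $\Gamma_0$ other than the origin. For $e\in E$ we put
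\[
\psi_e=\psi_0-e(\varphi_0),\qquad\gamma_e=(\varphi_0\psi_e,\ \psi_e).
\]
Thus $\gamma_e$ is the composition of $\gamma_0$ with the map
\[
(x,y)\mapsto\big(x(y-e(x)),\ y-e(x)\big).
\]
This map contracts the graph of $e$ to $q_2=(0,0)$. It sends the complement of the graph isomorphically onto $\AF^1\times\GM$, and it sends the origin to $q_1=(0,1)$. So, if $\psi_e$ has a root, then $(\gamma_e,\{q_1,q_2\})$ is a marked curve with the required singularity at $q_1$. The preimage of $q_2$ is the set of roots of $\psi_e$. The preimage of $q_1$ is the set $I=\gamma_0^{-1}(0,0)$, which does not depend on $e$.

It remains to choose $\alpha$, $\beta$ and $e$. Fix $\alpha\in I$. Let $J$ be the set of roots of $\psi_e$ lying in $\varphi_0^{-1}(S)$. It is finite and does not depend on $e$, because the values of $e$ on $S$ are prescribed. We have $\alpha\notin J$ since $\psi_e(\alpha)=1$. Choose $\beta\in\KK$ such that, with $\delta=\beta-\alpha$,
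\begin{equation}\label{eq:beta}
\varphi_0(\beta)\notin S,\qquad\delta\notin(I-I)\cup(J-J),\qquad\beta+\delta\notin J .
\end{equation}
Each condition excludes finitely many values of $\beta$. In characteristic $2$ the last one is automatic, because then $\beta+\delta=\alpha$.

Put $S'=S\cup\{\varphi_0(\beta)\}$ and $E'=\{e\in E\mid\psi_e(\beta)=0\}$. By Lagrange interpolation, $E'$ is an affine plane, and the values of $e$ at any two distinct points outside $S'$ are affine coordinates on it. The point $\gamma_0(\beta)$ is a smooth point of $\Gamma_0$, so $\beta$ is its only preimage. Hence, for $e\in E'$, the set of roots of $\psi_e$ in $\varphi_0^{-1}(S')$ is $J\cup\{\beta\}$. No two elements of this set differ by $\delta$, by \eqref{eq:beta} and because $\beta-\delta=\alpha\notin J$.

For $b\in\KK$ consider the affine subspace
\[
E(b)=\{e\in E'\mid\psi_e(b)=\psi_e(b+\delta)=0\}.
\]
If both $\varphi_0(b)$ and $\varphi_0(b+\delta)$ lie in $S'$, then $E(b)$ is empty by the previous paragraph. Otherwise one of its two equations is non-trivial. So $\dim E(b)\leq1$ for every $b$.

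The polynomial $\varphi_0(b+\delta)-\varphi_0(b)$ is nonzero, since its value at $b=\alpha$ is $\varphi_0(\beta)\neq0$. So for all but finitely many $b$, the values $\varphi_0(b)$ and $\varphi_0(b+\delta)$ are distinct and lie outside $S'$. For these $b$ the set $E(b)$ is a point.

Consequently the closed subset $\{(b,e)\mid e\in E(b)\}$ of $\AF^1\times E'$ has dimension at most one, and its projection to the plane $E'$ is not surjective. Choose $e\in E'$ outside the image. Then $\gamma_e(\alpha)=q_1$, $\gamma_e(\beta)=q_2$, and no two roots of $\psi_e$ differ by $\delta$. By \eqref{eq:beta}, no two elements of $I$ differ by $\delta$ either. Thus $\gamma=\gamma_e$ has the required properties.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
Let $\KK$ be an algebraically closed field of any characteristic, and let $f\in\KK[[x,y]]$ define a reduced plane curve singularity. Then there is an irreducible polynomial $F\in\KK^{[4]}$, with zero set $H\subseteq\AF^4$, such that the following hold.
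\begin{enumerate}
\item[$(i)$] The morphism $F:\AF^4\to\AF^1$ is a trivial $\AF^3$-bundle over $\GM$. In particular, $\AF^4\setminus H$ is isomorphic to the complement of a hyperplane.
\item[$(ii)$] There is a locally closed surface $W\subseteq H$ such that
\[
\widehat{\mathcal O}_{H,p}\simeq\KK[[x,y,v,w]]/\big(f(x,y)\big)
\quad\text{for every closed point }p\in W .
\]
\item[$(iii)$] There is a $\GA^3$-action on $\AF^4$ which has ring of invariants $\KK[F]$ and is simply transitive on every fiber of $F$ other than $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the marked curve of Proposition~\ref{prop:curve} and the motion of Lemma~\ref{lem:two}. Let $F$ be the polynomial of Theorem~\ref{th:criterion}. It is irreducible by Lemma~\ref{lem:units}. Assertions $(i)$ and $(ii)$ follow from Theorem~\ref{th:criterion} applied with $q=q_1$.

To prove $(iii)$, let $\GA^3$ act on $B_F=\KK[F,F^{-1},Z,T,V]$ by fixing $F$ and sending
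\[
(Z,T,V)\mapsto(Z+F^Nx_1,\ T+F^Nx_2,\ V+F^Nx_3).
\]
For $N$ large, each of $a,b,c,d$ is changed by an element of $\KK[F,Z,T,V,x_1,x_2,x_3]\subseteq B[x_1,x_2,x_3]$. So the action extends to $\AF^4$. It is simply transitive on the fibers over $\GM$, and its ring of invariants is $B\cap\KK[F,F^{-1}]=\KK[F]$.
\end{proof}

\begin{remark}
Taking the product with $\AF^{n-4}$ gives the corresponding statement in $\AF^n$ for every $n\geq4$. The assumption that $f$ is reduced is necessary, by Lemma~\ref{lem:units}. In characteristic zero the dimension cannot be lowered for any singularity, by Theorem~\ref{th:complement}~$(ii)$.
\end{remark}

\end{document}
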